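\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{algpseudocode,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}

\title[Zig-zag routing and universal circuits]{Zig-zag routing in acyclic digraphs and the leading constant of universal circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A universal circuit can be programmed to imitate every Boolean circuit of a given size $n$. Valiant showed in 1976 that order $n\log n$ gates suffice. This order is best possible, but the leading constant has remained unknown. For the number of AND gates, which is the usual measure of cost, the best construction attains $3n\log_2 n$, and the framework behind it cannot go below $2.95\,n\log_2 n$. In this paper, we construct universal circuits with $(1+o(1))\,n\log_2 n$ AND gates, without restricting the fan-out of the imitated circuit. We regard a circuit as a spanning forest with additional arcs, show that the forest can be wired at negligible cost, and route the other arcs through switches that are set by decomposing digraphs into maximal zig-zag trails. The constant $1$ is optimal when almost every AND gate has an operand that depends only on the program, as in the earlier constructions. It is optimal among all universal circuits when the remaining AND gates are counted twice, as they are in half-gate garbling. For the unrestricted number of AND gates, it is optimal up to a factor of two. We also halve the best known total number of gates for circuits of fan-out two with $o(n)$ inputs, and we extend the main result to gates with $r$ inputs, where the constant is $r-1$.
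\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A universal circuit is the Boolean counterpart of a universal Turing machine: it is one fixed circuit which, given a suitable program, behaves like any prescribed circuit of size $n$. Its best known application is private function evaluation, where one party holds a secret circuit, another holds secret data, and the two evaluate a public universal circuit by a secure protocol \cite{AGKS,KS16}. In the standard protocols XOR gates require no communication \cite{freeXOR}, so a construction is judged mainly by its number of AND gates.

Valiant \cite{Valiant} gave constructions with asymptotically $5n\log n$ and $4.75\,n\log n$ AND gates (all logarithms are to base $2$), and counting shows that order $n\log n$ is necessary. His constant stood for over forty years. Zhao, Yu, Zhang and Liu \cite{Zhao} lowered it to $4.5$ and proved that Valiant's framework cannot go below $3.64$. Liu, Yu, Zhao, Zhang, Liu and Hu \cite{Liu} then reached $3$ in a more flexible framework, for which they proved the lower bound $2.95$. These results leave open whether a different design can do substantially better, and what the best constant is.

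Our approach has parallels in the study of phylogenetic networks. Francis and Steel \cite{FS} proposed looking at such a network as a spanning tree with additional arcs. Hayamizu \cite{Hayamizu} showed that the arcs of an acyclic network with in- and out-degrees at most two fall uniquely into maximal zig-zag trails, and that the admissible spanning trees form a direct product of independent choices, one for each trail. Both ideas apply to circuits. A spanning forest accounts for one of the two incoming wires of every gate, and a choice of one alternating pattern on each zig-zag trail is exactly what is needed to set a layer of switches. The second fact is familiar in switching theory as the looping algorithm \cite{Benes,Waksman}, and it permutes $n$ bits with about $n\log n$ switches. The bound of \cite{Liu} is three times larger for two reasons: both incoming wires of every gate are routed at full price, and sending a value from one gate to a later gate costs $3/2$ times as much as permuting it.

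In this paper, we prove two results that remove these two losses. The \emph{cutting theorem} (Theorem~\ref{thm:cut}) provides a topological order and a spanning forest such that, at any point of the order, only logarithmically many vertices still have to deliver their values along the forest. The \emph{routing theorem} (Theorem~\ref{thm:route}) shows that sending bits forward in time needs asymptotically no more AND gates than permuting them. We apply these results to three problems.

The first is the \textbf{multiplicative size problem} (Problem~\ref{prob:and}). We construct universal circuits with $(1+o(1))\,n\log n$ AND gates. All but $O(n)$ of these are \emph{controlled}, meaning that one operand depends only on the program, and we prove that no universal circuit of this kind has a smaller constant. More generally, we show that the optimal constant is exactly $1$ when uncontrolled AND gates are counted twice (Corollary~\ref{cor:main}). If all AND gates are counted equally and no restriction is imposed, our results place the constant between $1/2$ and $1$, and we do not close this gap.

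The second is the \textbf{total size problem} (Problem~\ref{prob:total}), in which XOR gates are counted as well. Our main construction has $O(n\log n)$ gates for every fixed accuracy, but the implied constant is very large. We therefore give a second construction, whose routing uses only ordinary switches. For circuits of fan-out two with $o(n)$ inputs, it halves both the number of AND gates and the total number of gates in \cite{Liu} (Theorem~\ref{thm:switch}).

The third is the \textbf{multi-input problem} (Problem~\ref{prob:lut}), in which the imitated gates have $r$ inputs. We lower the constant $3r/2$ of \cite{Disser} to $r-1$, which is optimal in the same sense as above (Theorem~\ref{thm:lut}).

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:problems} states the three problems together with what is known about them. The cutting theorem and the routing theorem are proved in Section~\ref{sec:main}. In Section~\ref{sec:implications} we derive the two constructions and the lower bound. Section~\ref{sec:lut} treats gates with more than two inputs, and Section~\ref{sec:conclusion} lists the questions that remain.

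\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$ and add bits in $\F_2$. Digraphs are finite and may have parallel arcs. A \emph{word of length $B$} is a vector of $B$ bits.

\begin{definition}\label{def:circuit}
A \emph{circuit of type $(u,g,v)$} is an acyclic digraph with $u\ge1$ \emph{inputs} $x_1,\dots,x_u$ of in-degree $0$, at most $g$ \emph{gates} of in-degree $2$, and $v\geq 1$ ordered \emph{outputs} of in-degree $1$ and out-degree $0$. Each gate is labelled by an arbitrary Boolean function of its two incoming arcs. The \emph{fan-out} of the circuit is its maximum out-degree, and the \emph{size} of the type is $n=u+g+v$.
\end{definition}

\begin{definition}\label{def:universal}
A \emph{programmable circuit} $U$ is an acyclic network of two-input AND and XOR gates, fed by \emph{data inputs}, \emph{program inputs} and the constants $0$ and $1$, in which some wires are designated as outputs. A \emph{program} is an assignment of bits to the program inputs. We call $U$ \emph{universal for} $(u,g,v)$ if, for every circuit $C$ of this type, some program makes $U$ compute the same function as $C$.
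\end{definition}

An AND gate of $U$ is \emph{controlled} if one of its operands is not reachable from any data input. We put
\[
A(U)=\#\{\text{AND gates}\},\qquad
H(U)=\#\{\text{controlled AND gates}\}+2\cdot\#\{\text{uncontrolled AND gates}\}.
\]
The measure $H$ reflects the half-gate garbling scheme of Zahur, Rosulek and Evans \cite{ZRE}. In that scheme an AND gate costs two ciphertexts in general, but only one if an operand is known to the garbler, who in our setting holds the program.

A \emph{switch} with program input $p$ maps $(a,b)$ to $(a+p(a+b),\,b+p(a+b))$. It exchanges $a$ and $b$ when $p=1$, and it consists of one controlled AND gate and three XOR gates. We use Valiant's theorem in the following form. Valiant works with fan-out two, to which the general case reduces by inserting $O(n)$ copying gates.

\begin{theorem}[\cite{Valiant}]\label{thm:valiant}
Every type of size $n$ has a universal circuit with $O(n\log n)$ gates and program inputs, in which only $O(n)$ AND gates are uncontrolled.
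\end{theorem}

The next definition describes the part of a universal circuit that carries values from one place to another.

\begin{definition}\label{def:router}
Consider \emph{stations} $1,\dots,m$, each with $\alpha$ \emph{send ports} and $\beta$ \emph{receive ports}. A \emph{request} is a pair formed by a send port and a receive port of a strictly later station. A set of requests is \emph{feasible} if no port occurs in it twice. An \emph{$(m,\alpha,\beta)$-router of word length $B$} is a programmable circuit with a word of $B$ data inputs for each send port and a word of $B$ outputs for each receive port, such that:
\begin{description}
\item[R1] no directed path leads from a send port of a station $i$ to a receive port of a station $j\le i$;
\item[R2] for every feasible set of requests there is a program under which, for all data, the receive port of each request shows the word given to its send port.
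\end{description}
\end{definition}

By R1, we may attach to each station any circuit leading from its receive ports to its send ports without creating a cycle. Unused send ports are always fed with zeros.

\section{Problems and related work}\label{sec:problems}

\subsection{Multiplicative size problem}
Let $A(n)$ be the least number such that every type of size $n$ has a universal circuit $U$ with $A(U)\le A(n)$, and define $H(n)$ in the same way. Clearly $A(n)\le H(n)\le 2A(n)$.

\begin{problem}\label{prob:and}
How small can the leading constant of a universal circuit be made? That is, what are $H(n)$ and $A(n)$ up to a factor $1+o(1)$?
\end{problem}

The constructions in \cite{Liu,Valiant,Zhao} consist of switches and of $O(n)$ further gates, so the two measures agree on them up to $O(n)$. To our knowledge, the best upper bound so far is the following.

\begin{theorem}[\cite{Liu}]\label{thm:liu}
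Every type of size $n$ has a programmable circuit with $(3+o(1))\,n\log n$ AND gates that imitates all circuits of this type with fan-out at most two.
\end{theorem}

In these constructions the gates may come in an arbitrary topological order. The arcs are divided into two digraphs with in- and out-degrees at most one, and each of the two is handled by its own router. The lower bounds $3.64$ in \cite{Zhao} and $2.95$ in \cite{Liu} concern particular recursive schemes of this kind, and do not apply to universal circuits in general.

\subsection{Total size problem}
\begin{problem}\label{prob:total}
How small can the leading constant be made when all gates are counted?
\end{problem}

At four gates per switch, Theorem~\ref{thm:liu} gives $(12+o(1))\,n\log n$ gates for fan-out two.

\subsection{Multi-input problem}
\begin{problem}\label{prob:lut}
What is the answer to Problem~\ref{prob:and} when the imitated gates have a fixed number $r\ge2$ of inputs?
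\end{problem}

Disser, G\"unther, Schneider, Stillger, Wigandt and Yalame \cite{Disser} extended the construction of \cite{Liu} to lookup tables. For tables with $r$ inputs and one output, their circuits have asymptotically $\frac{3}{2}r\,n\log n$ AND gates.

\section{Main results}\label{sec:main}

Subsection~\ref{subsec:zigzag} recalls the zig-zag decomposition and the classical networks that it programs. In Subsection~\ref{subsec:cut} we prove the cutting theorem. Subsection~\ref{subsec:words} shows that long words can be routed with very few AND gates per bit, and Subsection~\ref{subsec:route} deduces the routing theorem.

\subsection{Zig-zag trails and the networks they program}\label{subsec:zigzag}

Let $D$ be a digraph with in- and out-degrees at most two. A \emph{zig-zag trail} is a sequence of distinct arcs in which consecutive arcs alternately share a tail and a head. We identify it with its set of arcs. A \emph{splitting} of $D$ is a colouring of the arcs with $0$ and $1$ in which arcs with a common tail or a common head receive different colours. The following is the form of Hayamizu's decomposition and product formula \cite{Hayamizu} that we need.

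\begin{lemma}\label{lem:zigzag}
The maximal zig-zag trails $Z_1,\dots,Z_\ell$ of $D$ partition its arcs. The set of splittings of $D$ is the direct product $\prod_{i\in[\ell]}\mathcal S(Z_i)$, where $\mathcal S(Z_i)$ consists of the two alternating colourings of $Z_i$.
\end{lemma}

\begin{proof}
Form a multigraph whose vertices are the arcs of $D$. Join two arcs by a red edge if they share a tail, and by a blue edge if they share a head. Each arc meets at most one edge of each colour. Hence every component is a path (a fence, in the language of \cite{Hayamizu}) or a cycle of even length (a crown), and the components are the maximal zig-zag trails. The splittings are the proper $2$-colourings of this multigraph, and each component has exactly two.
\end{proof}

Repeated splitting gives a case of K\H{o}nig's edge-colouring theorem \cite{Konig}.

\begin{corollary}\label{cor:split}
The arcs of a digraph with in- and out-degrees at most $2^s$ can be divided into $2^s$ classes, in each of which no two arcs share a tail or a head.
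\end{corollary}

\begin{proof}
The case $s=0$ is trivial. For $s\ge1$, arrange the arcs leaving each vertex in at most $2^{s-1}$ groups of size at most two, and do the same with the entering arcs. Make each group a vertex of its own. A splitting of the resulting digraph divides the original one into two digraphs with degrees at most $2^{s-1}$, and we apply induction to both.
\end{proof}

A \emph{permuter} on $W$ bits is a programmable circuit that can realize every permutation of its $W$ data inputs.

\begin{lemma}[\cite{Benes,Waksman}]\label{lem:permuter}
For $W=2^w$, there is a permuter on $W$ bits that consists of $Ww$ switches.
\end{lemma}

\begin{proof}
For $W=1$ take a wire. Otherwise, place a switch on each of the $W/2$ pairs of inputs and on each of the $W/2$ pairs of outputs. Between them place two permuters on $W/2$ bits, each joined by one wire to each of these switches. Given a permutation, draw for each bit an arc from its input pair to its output pair. A splitting of this digraph tells us which of the two smaller permuters carries each bit. The number of switches is $W+2(W/2)(w-1)=Ww$.
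\end{proof}

Valiant's recursion builds routers in a similar way, with the following device in place of a switch.

\begin{definition}\label{def:junction}
A \emph{$q$-junction} is a programmable circuit with input words $a_1,\dots,a_q,y_1,\dots,y_q$ and output words $z_1,\dots,z_q,b_1,\dots,b_q$, all of the same length, such that the set
\[
E_q=\{(a_i,z_j): i,j\in[q]\}\ \cup\ \{(y_i,z_j): i<j\}\ \cup\ \{(y_i,b_j): i,j\in[q]\}
\]
has two properties. First, a directed path leads from an input word to an output word only if they form a pair in $E_q$. Second, for every matching $M\subseteq E_q$, some program copies the input word of each pair in $M$ to its output word.
\end{definition}

\begin{lemma}[cf.\ \cite{Liu,Valiant}]\label{lem:recursion}
Let $q=2^s$ with $s\ge1$, and let $m\geq 1$. From at most
\[
\frac mq\Bigl(\frac{\log m}{s}+2q+1\Bigr)
\]
copies of a $q$-junction, one can build an $(m,1,1)$-router of the same word length.
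\end{lemma}

\begin{proof}
For $m=1$ there are no requests, and nothing is needed. Otherwise, divide the stations into $m'=\lceil m/q\rceil$ groups of $q$ consecutive stations, adding unused stations at the end if necessary. Give each group a junction whose words $y_i$ and $z_i$ are the send and receive ports of its $i$-th station. Take $q$ recursively built $(m',1,1)$-routers whose stations are the groups. At each group, the $c$-th router is fed by $b_c$ and feeds $a_c$. Condition R1 follows by induction.

Consider a feasible set of requests. Those within a group are served by its junction. The others form a digraph on the groups with in- and out-degrees at most $q$, which we divide into $q$ classes by Corollary~\ref{cor:split}. A request in class $c$ leaves its group through $b_c$, passes through the $c$-th router, and enters its target group through $a_c$. Each class is feasible for its router, and the pairs used in each junction form a matching. This proves R2.

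The recursion has depth $h=\lceil\log_q m\rceil$. At depth $i$, where $0\le i<h$, it uses $q^i\lceil m/q^{i+1}\rceil\le m/q+q^i$ junctions. Since $\sum_{i<h}q^i\le 2q^{h-1}<2m$, the total is at most $(m/q)(h+2q)$.
\end{proof}

\subsection{A spanning forest with small cuts}\label{subsec:cut}

We now choose one incoming arc for each gate. Unlike in \cite{FS,Hayamizu}, the leaves of the resulting forest are not prescribed. Instead, we ask that the forest cross every cut of a topological order from only a few vertices.

\begin{theorem}[\textbf{Cutting theorem}]\label{thm:cut}
Let $D$ be an acyclic digraph with at most $n$ vertices, let $x_1,\dots,x_u$ be its vertices of in-degree $0$, and put $\sigma=\lfloor\log n\rfloor+1$. There are a topological order of $D$ and a set $F$ of arcs such that:
\begin{enumerate}
\item $x_1,\dots,x_u$ appear in this order;
\item every other vertex is the head of exactly one arc of $F$;
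\item in every initial segment of the order, at most $\sigma$ vertices are tails of arcs of $F$ that leave the segment.
\end{enumerate}
\end{theorem}

\begin{proof}
We list the vertices one at a time. At any moment, a vertex is \emph{available} if it is unlisted and all its in-neighbours are listed. For an available vertex $c$, let $K(c)$ be the set of unlisted vertices that are not reachable from any available vertex other than $c$. Every unlisted vertex is reachable from some available vertex, possibly itself. Hence distinct available vertices have disjoint sets $K$. We run Algorithm~\ref{alg:order}, in which $K$ is always evaluated at the current moment.

\begin{algorithm}
\caption{\textsc{Ordering} (Theorem~\ref{thm:cut})}\label{alg:order}
\begin{algorithmic}
\Require An acyclic digraph $D$ whose vertices of in-degree $0$ are $x_1,\dots,x_u$
\Ensure A topological order of $D$ and a set $F$ of arcs
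\State start with the empty list and $F:=\emptyset$, and call \textsc{Visit}$(x_1),\dots,{}$\textsc{Visit}$(x_u)$ in turn
\Procedure{Visit}{$c$}
\State append $c$ to the list
\State $Q:=$ the set of vertices that have just become available
\State add to $F$ one arc from $c$ to each vertex of $Q$
\While{$Q\ne\emptyset$}
\State choose $c'\in Q$ with $|K(c')|$ minimum, remove it from $Q$, and call \textsc{Visit}$(c')$
\EndWhile
\EndProcedure
\end{algorithmic}
\end{algorithm}

We claim that \textsc{Visit}$(c)$ lists exactly the set $K(c)$, as it stands when the call begins. Let $Y$ be the set of the other available vertices at that moment. The call lists $c$ and all vertices that become available during the call, and nothing else. It therefore lists no vertex of $Y$, and hence no vertex reachable from $Y$. When it ends, the available vertices are precisely those of $Y$, so every vertex still unlisted is reachable from $Y$. This proves the claim. After the last top-level call no vertex is available, so all vertices are listed, and (1) and (2) hold.

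Suppose that \textsc{Visit}$(c)$ chooses $c'$ while $Q$ contains another vertex $c''$. The current sets $K(c')$ and $K(c'')$ are disjoint. They consist of unlisted vertices not reachable from $Y$, so both lie in the set listed by \textsc{Visit}$(c)$. By the choice of $c'$, the call \textsc{Visit}$(c')$ lists at most half as many vertices as \textsc{Visit}$(c)$.

Now consider the moment when a vertex $y$ has just been listed. Let $c_0,\dots,c_l=y$ be the vertices whose calls are running, and let $n\ge n_0\ge\dots\ge n_l\ge1$ be the numbers of vertices that these calls list in total. A listed vertex that is the tail of an arc of $F$ with an unlisted head must be some $c_i$. If $i<l$, that head was in the set $Q$ of $c_i$ when $c_{i+1}$ was chosen, so $n_{i+1}\le n_i/2$. This can happen for at most $\lfloor\log n\rfloor$ indices $i$. Counting $y$ as well, we obtain (3).
\end{proof}

\begin{remark}
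Treating the largest subtree last is an old device for saving registers in the evaluation of formulas \cite{SU}. The additional point here is that the forest is not given in advance, but is determined by the order while the order is being built.
\end{remark}

\subsection{Routing long words}\label{subsec:words}

A network of switches that realizes all permutations of $q$ words needs about $\log q$ AND gates per bit. The next lemma shows that, with the help of XOR gates, a constant number per bit is enough once the words are long.

\begin{lemma}\label{lem:junction}
For every $q$, there is a $q$-junction of word length $B=2^{|E_q|}$ with $8qB$ AND gates, all controlled, $B$ program inputs, and $O(q^2B)$ gates in total.
\end{lemma}

\begin{proof}
Index the bits of a word by the vector space $\Lambda=\F_2^{E_q}$, and identify each $e\in E_q$ with its unit vector. A word is then a function $f:\Lambda\to\F_2$. The program is one more such function, $P$. For $e\in E_q$, define the word $\partial_e f$ by
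\[
(\partial_e f)(\lambda)=\bigl(P(\lambda)+P(\lambda+e)\bigr)\,f(\lambda+e).
\]
Write $Pf$ for the bitwise product. For any $E'\subseteq E_q$ and any words $f_e$, we have
\begin{equation}\label{eq:commutator}
\sum_{e\in E'}(\partial_e f_e)(\lambda)=P(\lambda)\sum_{e\in E'}f_e(\lambda+e)+\sum_{e\in E'}(Pf_e)(\lambda+e).
\end{equation}
Thus, once the words $Pf_e$ are known, the whole sum costs one AND gate for each $\lambda$.

Let $x_e$ denote the input word of the pair $e$. For an output word $o$, let $E(o)$ be the set of pairs that contain $o$. The junction computes
\[
\widehat o=\sum_{e\in E(o)}\partial_e x_e,\qquad o=\sum_{e\in E(o)}\partial_e\widehat o
\]
by means of \eqref{eq:commutator}. Multiplying the $2q$ input words by $P$ takes $2qB$ AND gates, and these products are shared by all outputs. Each of the $2q$ outputs takes a further $B$ AND gates for each of $\widehat o$, $P\widehat o$ and $o$. This makes $8qB$ controlled AND gates, and there are $O(|E_q|B)=O(q^2B)$ XOR gates. Directed paths reach $o$ only from the input words $x_e$ with $e\in E(o)$.

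Given a matching $M\subseteq E_q$, take $P(\lambda)=\sum_{e\in M}\lambda_e$. Then $P(\lambda)+P(\lambda+e)$ equals $1$ if $e\in M$ and $0$ otherwise. If $e\in M\cap E(o)$, then $e$ is the only pair in this intersection. Hence $\widehat o(\lambda)=x_e(\lambda+e)$ and $o(\lambda)=\widehat o(\lambda+e)=x_e(\lambda)$, as required.
\end{proof}

\begin{remark}
Reading a hidden bit as the sum of two values of a linear function is the idea of two-server private information retrieval \cite{CGKS}. The sharing of products in \eqref{eq:commutator} resembles the algorithms of Solomonik and Demmel for symmetric tensors \cite{SD}, and the resulting saving is in the spirit of Uhlig's mass production \cite{Uhlig}.
\end{remark}

Lemmas~\ref{lem:recursion} and~\ref{lem:junction} give the following.

\begin{corollary}\label{cor:words}
Let $s\ge1$, $q=2^s$ and $B=2^{|E_q|}$. For every $m$, there is an $(m,1,1)$-router of word length $B$ with at most
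\[
8Bm\Bigl(\frac{\log m}{s}+2q+1\Bigr)
\]
AND gates, all controlled. The same quantity bounds the number of program inputs, and $O(q)$ times this quantity bounds the total number of gates.
\end{corollary}

\subsection{Routing single bits}\label{subsec:route}

Corollary~\ref{cor:words} makes it cheap to move bits that travel together. It remains to bring together bits with nearby targets. We do this with a bounded number of rounds of permuters, following the pattern of multiway distribution in external-memory sorting \cite{AV}. These permuters supply the leading term, so almost all AND gates of the router belong to switches that are set by Lemma~\ref{lem:zigzag}.

\begin{theorem}[\textbf{Routing theorem}]\label{thm:route}
Let $R\ge4$ be a power of two, let $w$ be sufficiently large in terms of $R$, and put $W=2^w$. For $2\le N\le W^R$, there is an $(N,3W,W)$-router of word length $1$ with at most $(R+144)NWw$ AND gates, all controlled. It has at most that many program inputs, and $O_R(NWw)$ gates in total.
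\end{theorem}

\begin{proof}
Put $s=R^2$, and let $q$ and $B$ be as in Corollary~\ref{cor:words}. In this proof, a word always has $B$ bits. Put
\[
L=W/B,\qquad k=L/(2R).
\]
Since $w$ is large, $k$ is a power of two divisible by $R$, and $k^{R+1}\ge W^R$. Define $h$ by $k^{h-1}<N\le k^h$, so that $1\le h\le R+1$.

For $0\le j\le h$, a \emph{block of level $j$} is a non-empty set of the form $\{ik^j+1,\dots,(i+1)k^j\}\cap[N]$ with $i\ge0$ an integer. Blocks of different levels are regarded as distinct. They form a rooted tree of height $h$ in which each block has at most $k$ children and the leaves are the single stations.

\smallskip\noindent\emph{Construction.}
We use three kinds of permuters from Lemma~\ref{lem:permuter}.
\begin{itemize}
\item Each station has a \emph{sender} on $4W$ bits. Its inputs are the $3W$ send ports of the station and $W$ zeros. Its outputs are grouped into $4L$ words.
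\item Each block of level $j$ with $1\le j<h$ has $c_j=(1+4/R)k^j\le2k^j$ \emph{sorters} on $W$ bits. Each sorter has $L$ input words and $L$ output words.
\item Each station has a \emph{receiver} on $2W$ bits. Its inputs are grouped into $2L$ words, and $W$ of its outputs are the receive ports of the station.
\end{itemize}
We arrange all these words in one list. For $t=1,\dots,N$ in turn, we first take the sorters of the blocks that begin at $t$, in decreasing order of level, then the receiver of $t$, and then the sender of $t$. Within a sorter, the input words precede the output words. Let $m$ be the length of the list, and take the router of Corollary~\ref{cor:words} with one station for each listed word. We call it the \emph{word router}. Each input word of a permuter is fed by the corresponding receive port of the word router, and each output word feeds the corresponding send port.

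Every directed path moves forward in the list. Hence the circuit is acyclic and satisfies R1.

\smallskip\noindent\emph{Programming.}
Fix a feasible set of requests. Call a bit \emph{live} if it is being carried for a request, and call the station at which that request ends its \emph{target}. Each live bit leaving a sender or a sorter will be given an \emph{address}, which is a block containing its target. The permuter then \emph{packs} its live bits. This means that all live bits in one output word have the same address, and that for each address at most one of the words used is not full of live bits.

At the sender of $t$, the address of a live bit is the block of highest level that contains its target but not $t$. This block begins after $t$, and its parent contains $t$. There are therefore at most $hk$ addresses, and packing needs at most $3L+hk\le 3L+(R+1)k\le4L$ words.

We next treat the blocks of level less than $h$, in decreasing order of level. Let $I$ be a block of level $j<h$. The words addressed to $I$ come from the senders of stations in the parent of $I$ and from the sorters of that parent, if it has any. There are at most $k^{j+1}+2k^{j+1}$ such permuters, and each contributes at most one word that is not full. Since $I$ has at most $k^jW$ receive ports, at most $k^jL$ of the words are full. The number of words addressed to $I$ is thus at most
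\begin{equation}\label{eq:load}
k^jL+3k^{j+1}=(2R+3)k^{j+1}.
\end{equation}

Suppose that $j\ge1$. We have
\[
c_j(L-k)=(1+4/R)(2R-1)k^{j+1}\ge(2R+3)k^{j+1},
\]
so the words can be assigned to distinct input words of the sorters of $I$, with at most $L-k$ for each sorter. A sorter readdresses each live bit to the child of $I$ that contains its target. As there are at most $k$ children, packing needs at most $(L-k)+k=L$ words.

Suppose that $j=0$. Then \eqref{eq:load} is at most $4Rk=2L$, so the words can be assigned to distinct input words of the receiver. The receiver moves each live bit to its receive port.

Each transfer goes from an output word to an input word that is later in the list, and no listed word takes part in two transfers. The word router can therefore carry out all transfers at once. This proves R2.

\smallskip\noindent\emph{Cost.}
The number of sorters is at most
\[
\sum_{j=1}^{h-1}\Bigl(\frac N{k^j}+1\Bigr)c_j\le\Bigl(1+\frac4R\Bigr)\bigl((h-1)N+2k^{h-1}\bigr)\le\Bigl(1+\frac4R\Bigr)(R+2)N\le(R+8)N,
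\]
and each has $Ww$ switches. The sender and the receiver of a station together have
\[
4W(w+2)+2W(w+1)\le7Ww
\]
switches. Finally, $m\le(2(R+8)+6)LN\le8RLN$, and so $\log m\le2Rw$ for large $w$. By Corollary~\ref{cor:words}, the word router has at most
\[
64RWN\Bigl(\frac{2w}{R}+2q+1\Bigr)\le129NWw
\]
AND gates when $w$ is large. The three contributions add up to at most $(R+144)NWw$. The bounds on the program inputs and on the total number of gates follow in the same way.
\end{proof}

\section{Implications of the main results for universal circuits}\label{sec:implications}

Both constructions below begin by cutting the imitated circuit into short pieces along the order of Theorem~\ref{thm:cut}. Each piece is handled by a small universal circuit, and routers carry the values between the pieces.

\subsection{Upper bound for the multiplicative size problem}

\begin{theorem}\label{thm:upper}
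Let $\varepsilon>0$, and let $n$ be sufficiently large. Every type of size $n$ has a universal circuit $U$ with
\[
A(U)\le H(U)\le(1+\varepsilon)\,n\log n.
\]
Moreover, $U$ has $O(n)$ uncontrolled AND gates, at most $(1+\varepsilon)\,n\log n$ program inputs, and $O_\varepsilon(n\log n)$ gates in total.
\end{theorem}

\begin{proof}
Let the type be $(u,g,v)$, and let $R\ge4$ be a power of two, to be chosen in terms of $\varepsilon$. Put
\[
w=\Bigl\lceil\frac{\log n}R\Bigr\rceil,\qquad W=2^w,\qquad \sigma=\lfloor\log n\rfloor+1,\qquad d=W-\sigma,\qquad N=\Bigl\lceil\frac nd\Bigr\rceil.
\]
As $n\to\infty$, we have $(N+1)W=(1+o(1))n$ and $2\le N+1\le W^R$.

\smallskip\noindent\emph{Construction.}
Take the $(N+1,3W,W)$-router of Theorem~\ref{thm:route}, with its stations numbered $0,\dots,N$. To each station $t\in[N]$ attach a universal circuit $U_t$ for the type $(W,W,3W)$, given by Theorem~\ref{thm:valiant}. Its inputs are the receive ports of $t$, and its first $2W$ outputs feed the first $2W$ send ports of $t$. The data inputs $x_i$ of $U$ with $td<i\le(t+1)d$ feed some of the remaining $W$ send ports of station $t$, for $0\le t<N$. For $j\in[v]$, write $n-v+j=(t-1)d+i$ with $i\in[d]$. The $j$-th output of $U$ is output number $2W+i$ of $U_t$.

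\smallskip\noindent\emph{Programming.}
Let $C$ be a circuit of type $(u,g,v)$. By adding unused gates, we may assume that it has exactly $g$ gates. Apply Theorem~\ref{thm:cut} to its inputs and gates, and append the outputs to the resulting order. Cut the list into pieces $1,\dots,N$ of $d$ consecutive vertices, the last piece being possibly shorter. Piece $t$ will be handled at station $t$. The input $x_i$ has position at least $i$ in the list, so its piece is strictly later than the station to which it is wired.

Say that piece $t$ \emph{needs} a vertex if that vertex lies in an earlier piece and has an arc into piece $t$. We make two kinds of requests. Each input $x_i$ is sent from the station to which it is wired to its own piece. If a vertex lies in piece $t_0$ and is needed by the pieces $t_1<\dots<t_l$, its value is sent from $t_0$ to $t_1$, then from $t_1$ to $t_2$, and so on.

We count the requests that end at station $t$. At most $\sigma$ of the needed vertices are tails of arcs of $F$ into piece $t$. Apart from these, each gate and each output of the piece accounts for at most one needed vertex, and each input of the piece accounts for one request. Hence at most $d+\sigma=W$ requests end at $t$. In the other direction, $U_t$ sends at most $d$ values of its own vertices and passes on at most $W$ values that it has received. We can therefore assign distinct ports to all requests, and program the router to serve them.

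We program $U_t$ to evaluate the gates of piece $t$, to put the values to be sent on their ports, and to put the values of the output vertices of the piece in their designated places. This is the task of a circuit of type $(W,W,3W)$. By induction on $t$, every vertex of $C$ is evaluated correctly.

\smallskip\noindent\emph{Cost.}
The router has at most
\[
(R+144)(N+1)Ww=\Bigl(1+\frac{144}R+o(1)\Bigr)n\log n
\]
AND gates, all controlled, and at most that many program inputs. Together, the circuits $U_t$ have $O(NWw)=O((n\log n)/R)$ gates and program inputs, and $O(NW)=O(n)$ uncontrolled AND gates. The implied constants here are absolute. A sufficiently large $R$ gives all the stated bounds.
\end{proof}

\begin{remark}\label{rem:constants}
For fixed $\varepsilon$, each step of the programming takes polynomial time. The theorem is nevertheless an asymptotic statement. The word length $B$ is doubly exponential in $R^2$, and we make no claim about circuits of practical size.
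\end{remark}

\subsection{Lower bound for the multiplicative size problem}

The lower bound is a counting argument, similar to those used for multiplicative complexity in \cite{BPP}. The first step is that a controlled AND gate can absorb only one bit of the program.

\begin{lemma}\label{lem:count}
As its program varies, a programmable circuit $U$ with $v$ outputs computes at most $2^{H(U)+v}$ functions of its data inputs.
\end{lemma}

\begin{proof}
Fix a program and go through the gates in topological order. We define a function $\varphi_i$ of the data $x$ for the $i$-th AND gate, in such a way that every wire carries
\[
\ell(x,\varphi_1,\varphi_2,\dots)+\gamma.
\]
Here $\ell$ is a linear form that involves only earlier AND gates and does not depend on the program, while $\gamma$ is a bit that may depend on it. Inputs and constants have this form, and XOR gates preserve it.

If the $i$-th AND gate is uncontrolled and has operands $\ell+\gamma$ and $\ell'+\gamma'$, put $\varphi_i=(\ell+\gamma)(\ell'+\gamma')$. The gate outputs $\varphi_i$, and we record the two bits $\gamma$ and $\gamma'$. If the gate is controlled, then one operand, fixed by the wiring, has a constant value $p$. Let the other be $\ell+\gamma$, and put $\varphi_i=p\,\ell$. The gate outputs $\varphi_i+p\gamma$, and we record only $p$.

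By induction, the $H(U)$ recorded bits determine all the functions $\varphi_i$. Together with the constants $\gamma$ of the $v$ outputs, they determine the function computed by $U$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every large $n$ there is a type of size $n$ with the following property. If $U$ imitates all circuits of this type with fan-out at most two, then both $H(U)$ and the number of program inputs of $U$ are at least $(1-o(1))\,n\log n$.
\end{theorem}

\begin{proof}
Put $t=\lfloor\sqrt{\log n}\rfloor$ and $m=\lfloor n/(t+2)\rfloor$, and take the type $(m,n-2m,m)$. Given permutations $\pi_1,\dots,\pi_t$ of $[m]$, form a circuit with layers $0,\dots,t$ of $m$ vertices each. Layer $0$ consists of the inputs. For $i\ge1$, vertex $j$ of layer $i$ is the OR of the vertices $j$ and $\pi_i(j)$ of layer $i-1$. The outputs copy layer $t$. This circuit has fan-out two and $tm\le n-2m$ gates.

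Its $j$-th output is the OR of the inputs indexed by a set $I_j$ of size at most $2^t$, and the function computed determines $I_j$. We have $\pi_i(j)\in I_j$ for every $i$, as one sees by following the path that changes its index only between layers $i-1$ and $i$. Hence each function arises from at most $(2^t)^{tm}$ sequences of permutations. The logarithm of the number of functions is therefore at least
\[
t\log(m!)-t^2m\ \ge\ tm(\log m-\log e-t)=(1-o(1))\,n\log n.
\]
Distinct functions require distinct programs, which gives the bound on the program inputs. Since $v=m=o(n\log n)$, Lemma~\ref{lem:count} gives the bound on $H(U)$.
\end{proof}

Letting $\varepsilon$ tend to zero in Theorem~\ref{thm:upper}, we obtain our answer to Problem~\ref{prob:and}.

\begin{corollary}\label{cor:main}
We have
\[
H(n)=(1+o(1))\,n\log n
\qquad\text{and}\qquad
\bigl(\tfrac12-o(1)\bigr)\,n\log n\le A(n)\le(1+o(1))\,n\log n.
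\]
Among universal circuits with $o(n\log n)$ uncontrolled AND gates, the optimal number of AND gates in the worst case over types of size $n$ is $(1+o(1))\,n\log n$. All these statements hold whether the fan-out of the imitated circuits is arbitrary or at most two.
\end{corollary}

\subsection{Upper bound for the total size problem}

The cutting theorem already gives a factor of two when it is combined with ordinary switches.

\begin{theorem}\label{thm:switch}
For every type $(u,g,v)$ of size $n$, there is a programmable circuit that imitates all circuits of this type with fan-out at most two, and that consists of at most $(\frac32+o(1))(n+2u)\log n$ switches and $O(n\log\log n)$ further gates. In particular, if $u=o(n)$, it has at most $(\frac32+o(1))\,n\log n$ AND gates and $(6+o(1))\,n\log n$ gates in total.
\end{theorem}

\begin{proof}
As in \cite{Liu}, a $2$-junction of word length $1$ can be made from three switches. The first takes $a_1$ and $a_2$, and one of its outputs is $z_1$. The second takes the other output and $y_1$, and one of its outputs is $z_2$. The third takes $y_1$ and $y_2$ and outputs $b_1$ and $b_2$. By Lemma~\ref{lem:recursion}, there is an $(m,1,1)$-router with at most $\frac32m(\log m+5)$ switches.

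Let $W$ be the least power of two that is at least $(\log n)^2$, let $\sigma=\lfloor\log n\rfloor+1$, and put
\[
N=\Bigl\lceil\frac{g+2u}{W-2\sigma-1}\Bigr\rceil,\qquad m=\Bigl\lceil\frac uW\Bigr\rceil+N+\Bigl\lceil\frac vW\Bigr\rceil.
\]
Then $mW=(1+o(1))(n+2u)$. Take $W$ copies of the above router on the same $m$ stations, so that each station has $W$ ports of each kind. Each of the first $\lceil u/W\rceil$ stations feeds its send ports with up to $W$ data inputs through a permuter. Each of the next $N$ stations carries a universal circuit for the type $(W,W,W)$. Each of the remaining stations passes its receive ports through a permuter to up to $W$ outputs. The routers have the stated number of switches, and everything else has $O(mW\log W)=O(n\log\log n)$ gates.

Given a circuit of fan-out at most two, order its inputs and gates by Theorem~\ref{thm:cut}. Give each gate weight $1$ and each input weight $2$, and cut the list greedily into pieces of weight at most $W-2\sigma$. Every piece except the last has weight at least $W-2\sigma-1$, so there are at most $N$ pieces. We assign them in order to the $N$ middle stations.

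Consider a piece with $g'$ gates and $u'$ inputs. Exactly $g'$ arcs of $F$ end in it, and at most $2\sigma$ of these start in earlier pieces. Thus at least $g'-2\sigma$ arcs lie inside the piece. It follows that at most $g'+2\sigma$ arcs enter it, and at most
\[
2(g'+u')-(g'-2\sigma)=g'+2u'+2\sigma\le W
\]
arcs leave it. Make one request for each arc that leaves a piece, and one for each input, from its station to its piece. As $g'+2\sigma+u'\le W$, these requests form a digraph on the stations with in- and out-degrees at most $W$. Divide it into $W$ classes by Corollary~\ref{cor:split}, and serve the $c$-th class by the $c$-th router. The permuters and the small universal circuits can be programmed to fit any assignment of ports, so the given circuit is imitated correctly.
\end{proof}

There is no conflict with the lower bound $2.95$ of \cite{Liu}. Our construction chooses the topological order, and for that reason it needs only one system of long-range wires instead of two.

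\section{Remark on gates with more than two inputs}\label{sec:lut}

Theorem~\ref{thm:cut} makes no assumption on the in-degrees, so it saves one wire per gate for every fan-in. Fix $r\ge2$, allow the gates in Definition~\ref{def:circuit} to have in-degree $r$, and let $H_r(n)$ be the corresponding analogue of $H(n)$. The following answers Problem~\ref{prob:lut} for the measure $H$, and bounds the number of AND gates by the same quantity.

\begin{theorem}\label{thm:lut}
For every fixed $r\ge2$, we have $H_r(n)=(r-1+o(1))\,n\log n$.
\end{theorem}

\begin{proof}
For the upper bound, repeat the proof of Theorem~\ref{thm:upper} with $d=\lfloor(W-\sigma)/(r-1)\rfloor$. Each gate has $r-1$ incoming arcs outside $F$, so at most $(r-1)d+\sigma\le W$ requests end at each station. A gate with $r$ inputs can be replaced by $O_r(1)$ gates with two inputs, so we may take $U_t$ universal for a type $(W,O_r(W),3W)$. Now $(N+1)W=(r-1+o(1))n$, and hence
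\[
H(U)\le\bigl(r-1+O_r(1/R)+o(1)\bigr)\,n\log n.
\]
Since $R$ can be taken arbitrarily large, the upper bound follows.

For the lower bound, repeat the proof of Theorem~\ref{thm:lower} with $r-1$ permutations for each layer. Vertex $j$ is now the OR of vertex $j$ and of its $r-1$ images in the previous layer. The set $I_j$ has size at most $r^t$ and contains the image of $j$ under each of the $(r-1)t$ permutations. The logarithm of the number of functions is therefore at least
\[
(r-1)\,tm\,(\log m-\log e-t\log r)=(r-1-o(1))\,n\log n,
\]
and Lemma~\ref{lem:count} applies as before.
\end{proof}

\section{Conclusion and further research directions}\label{sec:conclusion}

We have shown that one incoming wire of every gate can be handled at negligible cost (Theorem~\ref{thm:cut}), and that the other can be routed for the price of a permutation network (Theorem~\ref{thm:route}). This lowers the leading constant for the AND gates of a universal circuit from $3$ to $1$. The new constant is optimal for circuits whose AND gates are almost all controlled, and for the measure $H$ without any restriction (Corollary~\ref{cor:main}). We close with three directions that our arguments leave open.

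\subsection{Uncontrolled AND gates}
In the proof of Lemma~\ref{lem:count}, an uncontrolled AND gate may absorb two bits of the program. We do not know whether a universal circuit can exploit this.

\begin{problem}
Is $A(n)=(1+o(1))\,n\log n$? In particular, does every permuter on $n$ bits need $(1-o(1))\,n\log n$ AND gates?
\end{problem}

\subsection{Networks of switches alone}
Lemma~\ref{lem:junction} depends on cancellation between XOR gates. Without it, we obtain the constant $3/2$ of Theorem~\ref{thm:switch}. An improved router would improve that theorem in the same proportion.

\begin{problem}
Is there an $(m,1,1)$-router of word length $1$ that consists of $(1+o(1))\,m\log m$ switches?
\end{problem}

\subsection{Circuits of practical size}
The main obstacle to using Theorem~\ref{thm:upper} is the word length in Lemma~\ref{lem:junction} (see Remark~\ref{rem:constants}). It would be useful to know whether a $q$-junction with $o(\log q)$ AND gates per bit exists for a word length polynomial in $q$. The construction of Theorem~\ref{thm:switch} involves no such large parameters, and it seems the better starting point for an implementation.

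\end{document}
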